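\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{rems}[equation]{Remarks}

\renewcommand{\k}{\mathsf k}
\renewcommand{\L}{\mathbb L}
\renewcommand{\AA}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\Q}{\bar{\mathbb Q}_\ell}
\newcommand{\C}{\underline{\mathbf C}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\si}{\mathfrak S}
\newcommand{\X}{\mathfrak X}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
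\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathcal M}
\newcommand{\E}{\mathsf E}
\newcommand{\HH}{\mathsf H}
\newcommand{\FD}{\mathsf F}
\newcommand{\fr}{\mathsf{Fr}}
\newcommand{\dsl}{/\!\!/}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
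\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\vi}{\textup{(i)} }
\newcommand{\vii}{\textup{(ii)} }
\newcommand{\viii}{\textup{(iii)} }

\title{Moduli stacks, Weyl group monodromy and positivity\\ over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobrovolska, Ginzburg and Travkin expressed two exponential sums attached to an $\F_q$-linear category with a smooth moduli stack as traces of Frobenius on the cohomology of generic Hamiltonian reductions. We show that the monodromy of this cohomology always factors through the Weyl group. We then lift both formulas to one isomorphism of graded representations, which involves every isotypic component and persists for singular moduli stacks. The method also applies to actions of a split reductive group $G$. It shows, in every characteristic, that the number of $G(\F_q)$-orbits in a representation of $G$ is a polynomial in $q$ with non-negative coefficients when $q$ satisfies an explicit congruence. The congruence cannot be dropped.
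\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Main results}

\subsection{Exponential sums}\label{exp-sec}
Let $\k=\F_q$ have characteristic $p$, and let $\psi$ be a nontrivial additive character of $\k$. For a regular function $\phi$ on a stack $Z$, let $\wp^\phi$ be the pull-back of the Artin--Schreier sheaf and put $H_c(Z,\phi)=H^\bullet_c(Z_{\bar\k},\wp^\phi)$. We keep the letter $\phi$ for pull-backs of this function. Put $\L=\Q[-2](-1)$, so that $H_c(B\GG)=\bigoplus_{n\geq1}\L^{-n}$. The trace of the Frobenius $\fr$ on a graded space always means the alternating trace.

We consider triples $(\mathscr C,F,\phi)$ as in \cite[\S\S1.1, 6.1]{DGT}, except that the moduli stack may be singular. Thus $\mathscr C$ is a Karoubian $\k$-linear category, given together with its categories of families over affine schemes, and its objects form an Artin stack $\X$. The linear functor $F$ takes values in vector spaces graded by a finite set $I$, is defined in families, and kills no nonzero object. The substack $\X_\bv$ of objects with $\dim F(x)=\bv\in\Z^I_{\geq0}$ has finite type. The potential $\phi:\X\to\AA^1$ is additive on direct sums. Modules over any finitely generated algebra, with the trace of an element as potential, give an example. So do vector bundles on a curve with Harder--Narasimhan slopes in a bounded interval.

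The main theorem of \cite{DGT} concerns the sums
\[
E_\bv=\sum_x\psi(\phi(x)),\qquad E^{\rm st}_\bv=\sum_x\frac{\psi(\phi(x))}{\#\Aut(x)},
\]
taken over the isomorphism classes in $\X_\bv(\k)$. To recall it, put
\[
[\bv]=\bigsqcup_i\,\{1,\dots,v_i\},\qquad |\bv|=\sum_iv_i,\qquad n_\bv=\sum_i\binom{v_i}2,\qquad \si_\bv=\prod_i\si_{v_i}.
\]
Let $\ft_\bv^\diamond\subset\AA^{[\bv]}$ consist of the points that have trivial stabilizer in $\si_\bv$, whose coordinates sum to zero, and for which no sum over a nonempty proper subset of $[\bv]$ vanishes.

Suppose that $\X_\bv$ is smooth. To ease notation we take it to be equidimensional, and we put $d_\bv=\dim\X_\bv+n_\bv+1$. Let $Y_\bv\to\X_\bv$ be the $\GL_\bv$-torsor of bases of $F(x)$, and let $\mu$ be the moment map of $T^*Y_\bv$. A point $\lambda\in\ft^\diamond_\bv$ determines a coadjoint orbit $O_\lambda$ and a Hamiltonian reduction
\[
\mm_\lambda=\mu^{-1}(O_\lambda)/\PGL_\bv .
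\]
The spaces $H_c(\mm_\lambda,\phi)$ form a local system on $\ft^\diamond_\bv/\si_\bv$. It is proved in \cite{DGT} that its pull-back to $\ft_\bv^\diamond$ is unipotent. The sums $E_\bv$ and $E_\bv^{\rm st}$ are then expressed through the traces of Frobenius on two \emph{generalized} isotypic components, those of the sign character and of the trivial character.

We show that the unipotent monodromy is trivial, and we determine the entire graded representation $H_c(\mm_\lambda,\phi)$. Let $\Nil_\bv$ be the stack of pairs $(x,f)$, where $x\in\X_\bv$ and $f\in\End(x)$ is nilpotent. Let $\wt\Nil_\bv$ classify such pairs together with an $f$-stable complete flag in each graded piece of $F(x)$. Springer theory gives an action of $\si_\bv$ on $H_c(\wt\Nil_\bv,\phi)$.

Given graded $\si_\bw$-modules $V_\bw$ for all $\bw>0$, put
\[
\Sym_\bv(V)=\bigoplus_{[\bv]=\sqcup_\alpha P_\alpha}\ \bigotimes_\alpha V_{P_\alpha}.
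\]
The sum is over unordered partitions into nonempty blocks. Here $V_P$ is $V_\bw$ transported along an $I$-graded bijection $P\cong[\bw]$, and $\si_\bv$ acts with the Koszul sign rule.

\begin{thm}\label{main}
There are canonical finite dimensional graded $\si_\bv$-modules $\E_\bv$, $\bv>0$, with a commuting action of $\fr$, such that the following holds.

\vi The space $H_c(\wt\Nil_\bv,\phi)$ has a canonical filtration, finite in each degree, and there is an isomorphism compatible with $\si_\bv$ and $\fr$:
\[
\gr H_c(\wt\Nil_\bv,\phi)\ \cong\ \Sym_\bv\big(\E\otimes H_c(B\GG)\big).
\]

\vii If $\X_\bv$ is smooth, then the spaces $H_c(\mm_\lambda,\phi)$ form a geometrically constant sheaf on $\ft_\bv^\diamond$. Hence the geometric monodromy on $\ft_\bv^\diamond/\si_\bv$ factors through $\si_\bv$. Moreover,
\[
H_c(\mm_\lambda,\phi)\ \cong\ \E_\bv\otimes\sign\otimes\L^{d_\bv}.
\]
\end{thm}

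The fiber of a geometrically constant sheaf carries an action of $\fr$, which is the usual one if $\lambda$ is a $\k$-point. The isomorphism in (ii) respects this action. From now on, superscripts $\triv$ and $\sign$ denote ordinary isotypic components.

\begin{cor}\label{formulas}
Without any smoothness assumption, there are $\fr$-equivariant isomorphisms of $\Z\times\Z^I$-graded spaces
\begin{align}
\gr\bigoplus_\bv H_c(\Nil_\bv,\phi)&\cong\Sym\Big(\bigoplus_{\bv>0}\E_\bv^\triv\otimes H_c(B\GG)\Big),\label{iso1}\\
\gr\bigoplus_\bv H_c(\X_\bv,\phi)\otimes\L^{n_\bv}[|\bv|]&\cong\Sym\Big(\bigoplus_{\bv>0}\E_\bv^\sign[|\bv|]\otimes H_c(B\GG)\Big).\label{iso2}
\end{align}
Furthermore, writing $\Exp$ for the plethystic exponential, one has
\begin{align}
\sum_\bv z^\bv E_\bv&=\Exp\Big(\sum_{\bv>0}z^\bv\Tr(\fr,\E_\bv^\triv)\Big),\label{num1}\\
\sum_\bv(-1)^{|\bv|}q^{n_\bv}z^\bv E_\bv^{\rm st}&=\Exp\Big(\frac1{q-1}\sum_{\bv>0}(-1)^{|\bv|}z^\bv\Tr(\fr,\E_\bv^\sign)\Big).\label{num2}
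\end{align}
\end{cor}

\begin{rems}
\vi For smooth $\X$, Theorem \ref{main}(ii) turns \eqref{num1} and \eqref{num2} into the two formulas of \cite[\S1.1]{DGT}, up to normalization. By Hua's formula \cite[\S2.4]{DGT}, $\Tr(\fr,\E_\bv^\triv)$ is the sum of $\psi(\phi(x))$ over the absolutely indecomposable objects of dimension $\bv$.

\vii Call a graded Frobenius module \emph{pure} if its part of degree $i$ has weight $i$. Theorem \ref{main} shows that all the $\E_\bv$ are pure if and only if all the $H_c(\wt\Nil_\bv,\phi)$ are. An identity of alternating traces cannot give such information.
\end{rems}

\subsection{Counting absolutely indecomposable orbits}\label{ind-sec}
Let $G$ be a split connected reductive group over $\k$, with split maximal torus $T$ and Weyl group $W$. Let $N$ be the number of positive roots. Let $Y$ be a $G$-stable locally closed subvariety of a representation $V$ or of $\mathbb P(V)$, and let $\phi$ be an invariant function on $Y$.

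Choose a finite $W$-stable set $\Psi\subset X^*(T)$ that contains the roots and such that every scheme-theoretic stabilizer $T_y$ is an intersection of kernels of elements of $\Psi$. For $Y\subset V$ one can take the roots and the weights of $V$. For $Y\subset\mathbb P(V)$ one uses differences of weights. Let $m$ be the least positive integer that kills the torsion of $X^*(T)/\Z\Psi'$ for every subset $\Psi'\subset\Psi$.

Call a geometric orbit \emph{indecomposable} if its stabilizers contain no nontrivial torus. Let $\ft^\diamond\subset\ft^*$ be the set of $\lambda$ that have trivial stabilizer in $W$ and vanish identically on no nonzero subspace $\bigcap_{\alpha\in\Psi'}\Ker d\alpha$. For $Y$ smooth and equidimensional, put $\mm_\lambda=\mu^{-1}(O_\lambda)/G$ and $d=\dim Y-\dim G+N$.

\begin{thm}\label{ind-thm}
Assume that $Y$ is smooth and equidimensional, that $\Psi$ spans $X^*(T)\otimes\mathbb Q$, and that $p\nmid 2m$.

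\vi The spaces $H_c(\mm_\lambda,\phi)$ form a geometrically constant sheaf on $\ft^\diamond$, so $W$ acts on them.

\vii If the stabilizers $G_y$ are smooth, then
\[
\sum_{\mathcal O}\psi(\phi(\mathcal O))=q^{-d}\cdot\Tr\big(\fr,H_c(\mm_\lambda,\phi)^\sign\big),
\]
where $\mathcal O$ runs over the $\fr$-stable indecomposable orbits.

\viii If in addition $Y=V$, then there is a polynomial $A\in\Z_{\geq0}[t]$ such that the number of $\fr^n$-stable indecomposable orbits is $A(q^n)$ for every $n\geq1$.
\end{thm}

Part (iii) extends Kac's positivity conjecture from quivers to representations of reductive groups. For a representation defined in characteristic zero, the conditions on $p$ and on the stabilizers exclude only finitely many primes. We make no claim about the excluded primes.

\subsection{Counting rational orbits}
The last theorem is the counterpart of \eqref{num1} for $G$-varieties. It requires no hypothesis on $p$, on $Y$, or on the stabilizers. Let $m'$ be the prime-to-$p$ part of $m$, and put $\psi_n=\psi\circ\Tr_{\F_{q^n}/\F_q}$.

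\begin{thm}\label{orb-thm}
\vi There is a finite dimensional graded Frobenius module $\E$ such that
\[
\sum_{y\in Y(\F_{q^n})/G(\F_{q^n})}\psi_n(\phi(y))=\Tr(\fr^n,\E)\qquad\text{for all }n\geq1.
\]
It is pure whenever $H_c(Y^g,\phi)$ is pure for every $g\in G(\bar\k)$.

\vii Let $Y=V$ be any representation of $G$, and assume that $q\equiv1\pmod{m'}$. Then there is a polynomial $P\in\Z_{\geq0}[t]$ such that
\[
\#\big(V(\F_{q^n})/G(\F_{q^n})\big)=P(q^n)\qquad\text{for all }n\geq1.
\]
\end{thm}

For quiver representations one has $m=1$. In general, positivity fails without the congruence.

\begin{ex}
Let $p\geq11$, and let $G=\PGL_2$ act on binary octics, $V=\Sym^8\otimes\det^{-4}$. Here $m=12$. By Burnside's lemma, the number of rational orbits is
\[
\frac{q^9}{q^3-q}+1+\sum_{\pm}\ \frac1{2(q\pm1)}\sum_{t^{q\pm1}=1,\ t\neq1}q^{\dim V^t}.
\]
The dimension of $V^t$ is $5$ if $t$ has order $2$, is $3$ if $t$ has order $3$ or $4$, and is $1$ otherwise. The total is $q^6+2q^4+4q^2+3q+1$ for $q\equiv1\pmod{12}$. It is $q^6+2q^4+4q^2-q+1$ for $q\equiv-1\pmod{12}$.
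\end{ex}

\subsection{Relation to earlier works}
For quivers with zero potential, the Weyl group action and the roles of the sign and trivial components are due to Hausel, Letellier and Rodriguez-Villegas \cite{HLV}, who built on \cite{CBvdB}. In \cite[\S1.3]{DGT} the monodromy is shown to factor through the Weyl group for quivers and for parabolic bundles, again with zero potential. The proof uses a semi-projective family of coarse moduli spaces, which is not available in general. Jakob and Yun \cite{JY} extended the trace formula and the Weyl group action to $G$-bundles on a curve. The averaging argument in \S\ref{ind-pf} is a form of their method of selection functions. For quivers, Davison and Hennecart \cite{DH} have recently identified the sign component with BPS cohomology.

The isomorphisms \eqref{iso1} and \eqref{iso2} have the shape of cohomological integrality theorems, see \cite{KS,DM,BDIKP,HK}. For quivers with zero potential, the stack $\Nil_\bv$ was treated in this way by Davison \cite{Da}, whose stratification by Jordan types we imitate in \S\ref{red-sec}; see also \cite{DHKSV} for $2$-Calabi--Yau categories. The general theorems of \cite{BDIKP,HK} assume a good moduli space and a symmetry condition. Theorem \ref{main} uses neither. At the level of point counts, singular linear stacks were considered by Mozgovoy \cite{Mo}. Polynomiality of orbit counts on residue classes goes back to Higman \cite{Hi}; the content of Theorem \ref{orb-thm}(ii) is the positivity.

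From \cite{DGT} we take the direct image of the inertia stack, its factorization property, and its relation to the moment map. The new ingredient is Theorem \ref{split}. It says that, after parabolic restriction, the cohomology sheaves of this direct image are direct sums of constant sheaves. The proof compares depth with dimension over $H^\bullet(BT)$. This idea comes from the topology of torus actions, in particular from Duflot \cite{Du} and Allday, Franz and Puppe \cite{AFP}. Their filtration by orbit dimension has no direct analogue here, because the locus of indecomposable objects is only constructible. We filter the space of eigenvalues instead.

\subsection{Layout of the paper}
Section 2 proves the splitting theorem. Section 3 relates the resulting multiplicity spaces to generic Hamiltonian reductions. Theorem \ref{main} and Corollary \ref{formulas} are proved in Section 4, and Theorems \ref{ind-thm} and \ref{orb-thm} in Section 5.

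\section{Sheaves on arrangements}

\subsection{Conventions}
Stacks are algebraic, of finite type, and have affine automorphism groups. We use the six operations of \cite{LO} and the trace formula of \cite{Be,Su}. A \emph{sheaf} is a constructible $\Q$-sheaf placed in degree zero, and $\C_Z$ is the constant sheaf on $Z$. Direct images are derived and have compact support, unless we say otherwise.

In this section we work over $\bar\k$ and omit Tate twists. Fix a torus $T$ and put $R=H^\bullet(BT)=\Sym(X^*(T)\otimes\Q)$. For a subtorus $S\subset T$, let $\fp_S\subset R$ be the ideal generated by the characters that are trivial on $S$. Thus $\dim R/\fp_S=\dim S$. Depth is taken with respect to the augmentation ideal, and the zero module has infinite depth. We need three facts about finitely generated graded $R$-modules, see \cite[Chapters 1, 2]{BH}.
\begin{enumerate}
\item[(D1)] A module of depth $>r$ has no nonzero submodule of dimension $\leq r$.
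\item[(D2)] Extensions of modules of depth $\geq r$ have depth $\geq r$. The quotient of a module of depth $\geq r$ by a submodule of depth $>r$ has depth $\geq r$.
\item[(D3)] Suppose $M$ has depth $\geq\dim S$ and is killed by a power of $\fp_S$. Let $\Xi\subset X^*(T)\otimes\Q$ be a subspace that maps isomorphically to $X^*(S)\otimes\Q$. Then $M$ is free of finite rank over $\Sym\Xi$.
\end{enumerate}

\subsection{Equivariant homology}
Let $Z$ be a stack with a $T$-torsor. The torsor gives homomorphisms $\Aut(z)\to T$, and we assume that their kernels contain no nontrivial torus. Write $S(z)\subset T$ for the image of $\Aut(z)^\circ_{\rm red}$. For a sheaf $\cG$ on $Z$, let $\HH(Z,\cG)$ be the graded dual of $H_c^\bullet(Z,\cG)$. It is a graded $R$-module, bounded below.

We call $Z$ an \emph{$S$-gerbe} if it is a gerbe banded by $S$ over some stack $\bar Z$, and the composite $S\to\Aut(z)\to T$ is the inclusion.

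\begin{lem}\label{homology}
\vi The $R$-module $\HH(Z,\cG)$ is finitely generated.

\vii If $S(z)\subset S$ for all geometric points $z$, then a power of $\fp_S$ kills $\HH(Z,\cG)$.

\viii If $Z$ is an $S$-gerbe, then $\HH(Z,\cG)$ has depth $\geq\dim S$.
\end{lem}

\begin{proof}
(i) The automorphism groups of the total space $Z'$ of the torsor have unipotent reduced identity components. Stratifying $Z'$ by gerbes over schemes, we see that $H_c^\bullet(Z',\cG)$ is finite dimensional. Factor $Z'\to Z$ into $\GG$-torsors $Z_1\to Z_2$, each given by a character $\chi$. The Gysin sequence embeds $\HH(Z_2,\cG)/\chi$ into a shift of $\HH(Z_1,\cG)$. We conclude by induction and the graded Nakayama lemma.

(ii) Let $\chi$ be trivial on $S$. On each group scheme $\Aut(z)$ it has finite order. Hence a power of the line bundle defined by $\chi$ is trivial on the residual gerbe at a generic point, and so on a nonempty open substack of $Z_{\rm red}$. By noetherian induction, $Z$ has a finite stratification such that the Chern class of $\chi$ vanishes on each stratum. Therefore $\chi$ acts nilpotently.

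(iii) Let $g:Z\to\bar Z$ be the gerbe and put $r=\dim S$. Since $S$ is connected and $\cG$ is a sheaf, we have $\cG=g^*\bar\cG$. Choose characters $\chi_1,\dots,\chi_r$ of $T$ that restrict to a basis of $X^*(S)\otimes\mathbb Q$. A monomial of degree $n$ in the $\chi_i$, followed by the trace map, gives a morphism $g_!\C_Z\to\C_{\bar Z}[2r+2n]$. Taken together, these morphisms identify $g_!\C_Z$ with the direct sum of their targets, as one checks on the fibers $BS$. By the projection formula,
\begin{equation}\label{LH}
\HH(Z,\cG)\cong\Q[\chi_1,\dots,\chi_r]\otimes\HH(\bar Z,\bar\cG)[-2r]
\end{equation}
as modules over $\Q[\chi_1,\dots,\chi_r]$. So the $\chi_i$ form a regular sequence.
\end{proof}

\subsection{The splitting theorem}
Let $A$ be a smooth irreducible variety. An \emph{arrangement} on $A$ is a finite set of smooth irreducible closed subvarieties, called \emph{flats}, such that $A$ is a flat and the intersection of two flats is a union of flats. We also require each flat $C$ to come with a subtorus $S_C\subset T$ of dimension $\dim C$. Put $\fp_C=\fp_{S_C}$, and let $C^\circ$ be the complement in $C$ of the flats properly contained in it.

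\begin{defn}
Let $Z$ be as in the previous subsection. A representable morphism $J\to Z\times A$ is an \emph{inertial family} if the following holds, up to nilpotents.
\begin{enumerate}
\item[(I1)] For each geometric point $z$ of $Z$, the fiber $J_z$ is isomorphic over $A$ to the product of a variety with a closed subset $D_z\subset A$. This subset is a disjoint union of flats $C$, each satisfying $S(z)\subset S_C$.
\item[(I2)] For each flat $C$ there are a stack $J_C$ over $Z$, which is an $S_C$-gerbe, and an isomorphism $J|_{C^\circ}\cong J_C\times C^\circ$ over $Z\times A$.
\end{enumerate}
\end{defn}

\begin{thm}\label{split}
Let $J\to Z\times A$ be an inertial family and $\cF$ a sheaf on $Z$. Let $K$ be the direct image to $A$ of the pull-back of $\cF$ to $J$, and put $\cH=\bigoplus_i\cH^i(K)$.

\vi Each $\cH^i(K)$ is a direct sum of constant sheaves on flats. Hence the filtration of $\cH$ by dimension of support satisfies
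\[
\gr\cH=\bigoplus_C\ m_C\otimes\C_C
\]
for canonically defined graded $R$-modules $m_C$.

\vii The graded dual $m_C^*$ is finitely generated, has depth $\geq\dim C$, and is killed by a power of $\fp_C$.
\end{thm}

\begin{proof}
\emph{Step 1: a filtration of $K$.} The image of $J$ in $Z\times A$ is constructible, and $D_z$ takes finitely many values. So we can stratify $Z$ in such a way that $D_z$ is a fixed set $D$ on each stratum $Z'$. Push $\cF$ forward from $J$ to $Z\times A$, and let $\cG'$ be a cohomology sheaf of the result over $Z'\times A$. By (I1), $\cG'$ is supported on $Z'\times D$, and for each component $C$ of $D$ it is constant on the fibers of $pr:Z'\times C\to Z'$. Therefore, on $Z'\times C$, the adjunction map
\[
\cG'\to pr^*R^{2\dim C}pr_!\,\cG'
\]
is an isomorphism, as one checks fiber by fiber.

It follows that $K$ is a finite iterated extension, compatible with the action of $R$, of complexes $R\Gamma_c(Z',\cG)\otimes\C_C$. By (I1) and Lemma \ref{homology}(ii), a power of $\fp_C$ kills $H_c^\bullet(Z',\cG)$.

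\emph{Step 2: the induction.} By (I2), the sheaf $\cH|_{C^\circ}$ is constant with stalk $H_c^\bullet(J_C,\cF)$. So, for $c\in C^\circ$, the module $\cH_c^*$ is finitely generated of depth $\geq\dim C$, by Lemma \ref{homology}.

Let $A_r\subset A$ be the complement of the flats of dimension $<r$. We prove the theorem for $\cH|_{A_r}$ by descending induction on $r$, starting from the empty set. Let $j:A_{r+1}\to A_r$ be the inclusion. Its complement is the disjoint union of the $C^\circ$ with $\dim C=r$.

Let $\cJ=j_*j^*\cH$, where $j_*$ is the ordinary, underived direct image. Since flats are smooth and irreducible, the induction hypothesis shows that $\cJ$ is a direct sum of constant sheaves on flats of dimension $>r$. Both $\cH$ and $\cJ$ are constant on each $C^\circ$. So there is an exact sequence on $A_r$
\begin{equation}\label{four}
0\to\bigoplus_{\dim C=r}a_C\otimes\C_{C^\circ}\to\cH\to\cJ\to\bigoplus_{\dim C=r}b_C\otimes\C_{C^\circ}\to0,
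\end{equation}
with graded $R$-modules $a_C$ and $b_C$. Fix a flat $C$ of dimension $r$.

\emph{Step 3: a power of $\fp_C$ kills $a_C$ and $b_C$.} Take the quotient of the category of perverse sheaves on $A_r$ by the Serre subcategory of objects that do not have $\C_{C^\circ}[r]$ as a constituent. Let $\delta\neq0$ be the image of $\C_{C^\circ}[r]$, and let $\Phi^i$ be the functor ${}^p\!H^{i+r}$ followed by the quotient functor. This cohomological functor kills the constant sheaf on every flat other than $C$. It sends $V\otimes\C_{C^\circ}$ to $H^i(V)\otimes\delta$. By Step 1, a power of $\fp_C$ kills $\bigoplus_i\Phi^i(K)$.

On the other hand, $\Phi^\bullet(\cJ)=0$. So \eqref{four} gives
\[
\Phi^0(\cH)=a_C\otimes\delta,\qquad\Phi^1(\cH)=b_C\otimes\delta,\qquad\Phi^s(\cH)=0\quad(s\neq0,1).
\]
The spectral sequence $\Phi^s(\cH^t(K))\Rightarrow\Phi^{s+t}(K)$ converges, because each $\Phi^i(K)$ depends only on a bounded truncation of $K$. It has two adjacent columns. Hence it reduces to exact sequences, compatible with $R$,
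\[
0\to b_C^{t-1}\otimes\delta\to\Phi^t(K)\to a_C^t\otimes\delta\to0.
\]
The functor $V\mapsto V\otimes\delta$ is faithful, so the claim follows.

\emph{Step 4: $b_C=0$.} Take stalks in \eqref{four} at $c\in C^\circ$ and dualize:
\[
0\to b_C^*\to\cJ_c^*\to\cH_c^*\to a_C^*\to0.
\]
The $R$-module $\cJ_c^*$ is an iterated extension of the $m_{C'}^*$ with $C'\supsetneq C$. By induction and (D2), it is finitely generated of depth $>r$. Its submodule $b_C^*$ has dimension $\leq r$ by Step 3, so it vanishes by (D1). Then (D2) shows that $a_C^*$ has depth $\geq r$.

Thus \eqref{four} is a short exact sequence. It splits: restrict $\cH$ to the closed subset $C^\circ\subset A_r$, where it is constant, and choose a linear retraction onto $a_C$. This proves both assertions on $A_r$, with $m_C=a_C$.
\end{proof}

The filtration in Theorem \ref{split} is preserved by every symmetry of $K$ that permutes the flats. In particular, $\bigoplus_Cm_C$ inherits any Frobenius or Weyl group action. For $c\in C^\circ$, the space $m_C$ is the subspace of $\cH_c$ formed by the germs supported on $C$.

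\section{Parabolic restriction and the moment map}

\subsection{The Springer kernel}\label{kernel}
We recall some standard Springer theory, cf.\ \cite{Lu2,Ja} and \cite[\S4.1]{DGT}. Let $G$ be split connected reductive. Let $B=TU$ be a Borel subgroup, with Lie algebra $\fb=\ft\oplus\fn$, so that $N=\dim\fn$. When we work with Lie algebras, we assume that $W$ acts faithfully on $\ft$. This holds for $\GL_\bv$, and it holds for every $G$ if $p$ is odd.

Let $\cS$ be the direct image of the constant sheaf under $\fb/B\to\g/G\times\ft$. This map is proper, small onto its image, and generically injective. So $\cS$ is a geometrically simple perverse sheaf, up to shift. Over the locus in $\ft$ where $W$ acts freely, one has $\fb/B=\ft/T$. This gives a $W$-equivariant structure on $\cS$ there, and it extends uniquely. The induced action on the stalk $H^\bullet(G/B)$ at the origin is trivial in degree $0$ and is the sign character in degree $2N$.

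For a complex $\cA$ on $\g/G$, define the $W$-equivariant complex $\Res\cA=pr_{\ft!}(\cA\otimes\cS)$ on $\ft$. Let $\varpi:\ft\to\ft\dsl W$ and $\kappa:\g/G\to\ft\dsl W$ be the natural maps. The invariant part of the Grothendieck--Springer sheaf is the constant sheaf, so
\begin{equation}\label{inv}
(\varpi_*\Res\cA)^W=\kappa_!\cA.
\end{equation}
All of this also holds for $B/B\to G/G\times T$, in any characteristic, and we use the same notation in that case.

Let $Y$ be a $G$-stack, $X=Y/G$, and $\phi$ a function on $X$. Let $I(X)$ be the inertia stack, and let $I^+(X)$ be the stack of pairs $(x,a)$ with $a\in\Lie\Aut(x)$. They map to $G/G$ and to $\g/G$ respectively. We refer to these as the \emph{multiplicative} and the \emph{additive} case. From now on $\cA$ is the direct image of $\wp^\phi$ under the relevant map, and $K=\Res\cA$. By base change, $K$ is the direct image of $\wp^\phi$ under
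\begin{equation}\label{J}
J=I(Y/B)\to T,\qquad\text{respectively}\qquad J=I^+(Y/B)\to\ft.
\end{equation}

In the multiplicative case, the fiber of $I(X)(\k)$ over an isomorphism class in $X(\k)$ has groupoid cardinality $1$. So \eqref{inv} and the trace formula give
\begin{equation}\label{burnside}
\sum_{x\in X(\k)/\cong}\psi(\phi(x))=\frac1{\#W}\sum_{w\in W}\ \sum_{c\in T^{w\fr}}\Tr(w\fr,K_c).
\end{equation}

\subsection{Fourier transform}
Write $\FD$ for the Fourier--Deligne transform, without shift or twist. We identify $\ft^*$ with the $T$-fixed part of $\g^*$, and let $r:\ft^*/T\to\ft^*$ be the projection. The next lemma is a form of a well known result, cf.\ \cite{Br} and \cite[\S4.1]{DGT}.

\begin{lem}\label{fourier}
Over the locus in $\ft^*$ where $W$ acts freely, there is a $W$-equivariant isomorphism
\[
\FD(\Res\cA)\cong r_!\big(\FD(\cA)|_{\ft^*/T}\big)\otimes\sign\otimes\L^{-N}.
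\]
\end{lem}

\begin{proof}
Let $\cS'$ be the direct image of the constant sheaf under $\fn^\perp/B\to\g^*/G\times\ft^*$. Let $\cT$ be the direct image of $\wp^{\langle\lambda,a\rangle}$ under $\fb/B\times\ft^*\to\g/G\times\ft^*$. The partial Fourier transform of $\cS$ along $\ft$ is $\cT$. Integration over $\fb^\perp$ shows that the partial Fourier transform of $\cS'$ along $\g^*$ is $\cT\otimes\L^N$. Hence $\cT$ and $\cS'$ are also simple perverse sheaves up to shift, and
\[
\FD(\Res\cA)=pr_{\ft^*!}(\cA\otimes\cT)=pr_{\ft^*!}(\FD(\cA)\otimes\cS')\otimes\L^{-N}.
\]
Over the free locus, $U$ acts simply transitively on $\lambda+\fb^\perp$, so $\fn^\perp/B=\ft^*/T$ there. This identifies the right side with the one in the lemma. It also gives $\cS'$ a $W$-equivariant structure, which extends from the free locus by simplicity.

We now have two equivariant structures on $\cT$, and they differ by a character of $W$. To find it, consider the degree $2N$ cohomology sheaf of $\cT$ on $\{0\}\times\ft^*$. It is constant with fiber $H^{2N}(G/B)$. For the structure coming from $\cS$, the group $W$ acts on this fiber by the sign. For the structure coming from $\cS'$, the fiber is the top compactly supported cohomology of the generic fiber $G/T$ of $G\times_B\fn^\perp\to\ft^*$. That variety is irreducible, so $W$ acts trivially.
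\end{proof}

\begin{prop}[{\cite[\S7.2]{DGT}}]\label{moment}
Let $X$ be smooth and equidimensional, and let $\mu:T^*Y/G\to\g^*/G$ be the moment map. Then, in the additive case, $\FD(\cA)\cong\mu_!\wp^\phi\otimes\L^{-\dim X}$.
\end{prop}

We recall the argument for quotient stacks, which covers all the examples in this paper. In that case the tangent complex of $X$ is a complex of vector bundles $\partial:P^{-1}\to P^0$, and the map to $BG$ induces $\rho:P^{-1}\to\g$. One has
\[
I^+(X)=\Ker\partial,\qquad T^*Y/G=\{(\eta,\xi)\in(P^0)^*\oplus\g^*\mid\partial^*\eta=\rho^*\xi\}.
\]
Push forward the sheaf $\wp^{\phi+\langle\xi,\rho e\rangle-\langle\eta,\partial e\rangle}$ from $P^{-1}\oplus(P^0)^*\oplus\g^*$ to $\g^*/G$. Integrating first over $\eta$ gives $\FD(\cA)\otimes\L^{\operatorname{rk}P^0}$. Integrating first over $e$ gives $\mu_!\wp^\phi\otimes\L^{\operatorname{rk}P^{-1}}$.

\subsection{Generic fibers}
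Consider the additive case, with $X$ smooth. Suppose that \eqref{J} is an inertial family over $Z=Y/B$, for a $W$-stable arrangement of linear subspaces of $\ft$ defined over $\k$. Let $\fz$ be the smallest flat. Let $\ft^\diamond\subset\fz^\perp$ be the set of $\lambda$ that have trivial stabilizer in $W$ and vanish identically on no other flat.

\begin{prop}\label{generic}
The spaces $H_c(\mu^{-1}(O_\lambda)/G,\phi)$ form a geometrically constant $W$-equivariant sheaf on $\ft^\diamond$, with fiber
\[
m_\fz\otimes\sign\otimes\L^{\dim X+N+\dim\fz}.
\]
This identification commutes with the action of $H^\bullet(BG)$.
\end{prop}

\begin{proof}
We have $\FD(\C_C)=\C_{C^\perp}\otimes\L^{\dim C}$, which vanishes on $\ft^\diamond$ unless $C=\fz$. So, by Theorem \ref{split}, the canonical inclusion $m_\fz^i\otimes\C_\fz\subset\cH^i(K)$ induces an isomorphism
\[
m_\fz^i\otimes\C_{\ft^\diamond}\otimes\L^{\dim\fz}\ \cong\ \FD(\cH^i(K))|_{\ft^\diamond}.
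\]
These complexes lie in a single degree, independent of $i$. Hence the cohomology sheaves of $\FD(K)|_{\ft^\diamond}$ are constant, with total fiber $m_\fz\otimes\L^{\dim\fz}$. Now apply Lemma \ref{fourier} and Proposition \ref{moment}, using $\mu^{-1}(O_\lambda)/G=\mu^{-1}(\lambda)/T$. The isomorphisms in those two statements come from isomorphisms of complexes on stacks over $BG$, which gives the last assertion.
\end{proof}

\section{Factorization for moduli stacks}

\subsection{The diagonal arrangement}\label{diag}
We return to \S\ref{exp-sec} and take $G=\GL_\bv$ and $Y=Y_\bv$. We use the following facts from \cite[\S\S6.2, 6.3]{DGT}, whose proofs do not involve smoothness.
\begin{enumerate}
\item[(a)] The algebra $\End(x)$ is finite dimensional, $\Aut(x)$ is its group of units, and the kernel of $\End(x)\to\End F(x)$ is nilpotent. The stack $I^+(\X_\bv)$ classifies pairs $(x,f)$ with $f\in\End(x)$.
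\item[(b)] In families, a decomposition of $(F(x),F(f))$ into graded summands with disjoint spectra comes from a unique decomposition of $(x,f)$.
\end{enumerate}

The stack $Z=Y/B$ classifies objects $x$ with complete flags in the graded pieces of $F(x)$. The stack $J_\bv=I^+(Z)$ classifies in addition an endomorphism $f$ that preserves the flags. Its map to $\ft=\AA^{[\bv]}$ records the diagonal entries of $F(f)$. Write $K_\bv$ for the corresponding complex $K$.

For a partition $\pi=(P_\alpha)$ of $[\bv]$, let $C_\pi\subset\AA^{[\bv]}$ be the algebra of functions that are constant on the blocks. Let $S_{C_\pi}$ be its group of units. These flats form an arrangement, and the smallest one is the principal diagonal $\Delta$.

Let $\bv^\alpha$ be the dimension vector of $P_\alpha$. Let $A_\pi\supset C_\pi^\circ$ be the open set where coordinates from different blocks are distinct. Over $A_\pi$, fact (b) splits $(x,f)$ into summands indexed by the blocks. Each step of the flags then lies in the summand prescribed by $\pi$. This gives an isomorphism
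\begin{equation}\label{fact}
J_\bv|_{A_\pi}\cong\Big(\prod_\alpha J_{\bv^\alpha}\Big)\Big|_{A_\pi}.
\end{equation}

\begin{lem}
The morphism $J_\bv\to Z\times\AA^{[\bv]}$ is an inertial family.
\end{lem}

\begin{proof}
The fiber over $z\in Z$ is an algebra, and its map to $\AA^{[\bv]}$ is a unital homomorphism with nilpotent kernel. In particular, $\Aut(z)\to T$ has unipotent kernel. The image of the fiber is a unital subalgebra, so it equals $C_\pi$ for some $\pi$. The units map to $S_{C_\pi}$. This proves (I1).

Over $C_\pi^\circ$, the restriction of $f$ to each summand in \eqref{fact} is a scalar plus a nilpotent. Subtracting the scalars gives (I2), with $J_{C_\pi}=\prod_\alpha\wt\Nil_{\bv^\alpha}$. The scalar automorphisms of the summands make this stack an $S_{C_\pi}$-gerbe over its rigidification.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Apply Theorem \ref{split} with $\cF=\wp^\phi$, and write $m_\bv$ for $m_\Delta$. Let $u\in H^2(B\GL_\bv)(1)$ be the Chern class of the determinant. It commutes with $\si_\bv$, and its restriction to $S_\Delta$ is nonzero. By (D3), $m_\bv^*$ is free of finite rank over $\Q[u]$. Define
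\[
\E_\bv=\Ker(u\,|\,m_\bv)\otimes\L.
\]
This space is finite dimensional. The filtration of $m_\bv$ by the kernels of the powers of $u$ satisfies
\begin{equation}\label{mE}
\gr m_\bv\cong\E_\bv\otimes H_c(B\GG).
\end{equation}

Since $\phi$ is additive, \eqref{fact} gives $K_\bv\cong\boxtimes_\alpha K_{\bv^\alpha}$ over $A_\pi$. As $\pi$ varies, these isomorphisms are compatible with the action of $\si_\bv$, which permutes the factors and acts within them. Indeed, they are induced by isomorphisms between the Springer kernel of $\GL_\bv$ and the external product of the kernels of the $\GL_{\bv^\alpha}$. These kernels are simple perverse sheaves up to shift. So the compatibility may be checked on the regular semisimple locus, where it holds by definition.

By the K\"unneth formula, the multiplicity of the constant sheaf on $C_\pi$, a product of principal diagonals, is $m_{C_\pi}=\bigotimes_\alpha m_{\bv^\alpha}$. Every flat contains the origin, and the fiber of $J_\bv$ over the origin is $\wt\Nil_\bv$. Taking the stalk at the origin in Theorem \ref{split}(i), we get
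\[
\gr H_c(\wt\Nil_\bv,\phi)=\bigoplus_\pi m_{C_\pi}=\Sym_\bv(m).
\]
Refining this filtration by means of \eqref{mE} proves (i).

Now let $\X_\bv$ be smooth. The set $\ft^\diamond$ of Proposition \ref{generic} is $\ft_\bv^\diamond$. That proposition identifies the sheaf formed by the spaces $H_c(\mu^{-1}(O_\lambda)/\GL_\bv,\phi)$ with the constant sheaf with fiber $m_\bv\otimes\sign\otimes\L^{d_\bv}$. The stack $\mu^{-1}(O_\lambda)/\GL_\bv$ is a $\GG$-gerbe over $\mm_\lambda$. By \eqref{LH}, the trace map identifies the kernel of $u$ on its cohomology with $H_c(\mm_\lambda,\phi)\otimes\L^{-1}$. The trace map is defined in families over $\ft_\bv^\diamond/\si_\bv$, so (ii) follows.\qed

\subsection{Proof of Corollary \ref{formulas}}
The trivial component of the Springer sheaf is the constant sheaf on the nilpotent cone. Its sign component is the skyscraper at the origin with stalk $\L^{n_\bv}$. Therefore
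\[
H_c(\wt\Nil_\bv,\phi)^\triv=H_c(\Nil_\bv,\phi),\qquad H_c(\wt\Nil_\bv,\phi)^\sign=H_c(\X_\bv,\phi)\otimes\L^{n_\bv}.
\]
The stabilizer of a partition with $k_\bw$ blocks of dimension $\bw$ is $\prod_\bw\si_\bw^{k_\bw}\rtimes\si_{k_\bw}$. Exchanging two blocks of dimension $\bw$ has sign $(-1)^{|\bw|}$. So \eqref{iso1} and \eqref{iso2} follow from Theorem \ref{main}(i) by Frobenius reciprocity. Formula \eqref{num2} is the trace of $\fr$ on \eqref{iso2}.

By fact (a), $f$ is invertible if and only if $F(f)$ is. Hence the multiplicative complex $K$ is the restriction of $K_\bv$ to $T=\GG^{[\bv]}$. By \eqref{burnside} and Theorem \ref{split}, $E_\bv$ is the trace of $\fr$ on the $\si_\bv$-invariants of
\[
\bigoplus_\pi H_c(C_\pi\cap T)\otimes m_{C_\pi}=\Sym_\bv\big(H_c(\GG)\otimes m\big).
\]
Every positive power of $\fr$ has trace $1$ on $H_c(\GG)\otimes H_c(B\GG)$. So \eqref{num1} follows from \eqref{mE}.\qed

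\section{Actions of reductive groups}\label{red-sec}

\subsection{Two arrangements}
We use the notation of \S\ref{ind-sec} and put $Z=Y/B$. The kernel of each map $B_y\to T$ is unipotent.

In the multiplicative case, the flats are the reduced connected components of the groups $\bigcap_{\alpha\in\Psi'}\Ker\alpha$ with $\Psi'\subset\Psi$. Each flat $C$ is a coset of a torus, which we take as $S_C$.

In the additive case we assume $p\nmid2m$. Then these groups are smooth. We take their Lie algebras as the flats $C$ and their identity components as the tori $S_C$. Comparing dimensions shows that, for $\alpha\in\Psi$, the form $d\alpha$ vanishes on $C$ if and only if $\alpha$ is trivial on $S_C$. In particular $C$ determines $S_C$.

\begin{lem}\label{two}
In both cases, \eqref{J} is an inertial family.
\end{lem}

\begin{proof}
We use multiplicative notation and indicate the changes needed in the additive case. An element of $\Psi$ is trivial at a point $c\in C^\circ$ only if it is trivial on $C$, and then it is trivial on $S_C$. So the fixed point set $Y^C$ of $c$ and the centralizer $B^C=TU^C$ of $c$ in $B$ do not depend on $c\in C^\circ$. The torus $S_C$ is central in $B^C$ and acts trivially on $Y^C$.

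Conjugation gives an isomorphism $U\times_{U^C}(C^\circ U^C)\cong C^\circ U$. This follows by induction on the height of the roots, because $\alpha(c)-1$, respectively $d\alpha(c)$, is invertible on $C^\circ$ for the roots outside $U^C$. Stabilizers and their Lie algebras are closed under Jordan decomposition. Thus, for $u\in U^C$, the element $cu$ fixes $y$ if and only if both $c$ and $u$ do. This proves (I2), with
\[
J_C=\{(y,u)\in Y^C\times U^C\mid uy=y\}/B^C.
\]
In the additive case, $u$ is an element of $\Lie U^C$ whose vector field vanishes at $y$.

The set $D_y$ is the image of $B_y$ in $T$, respectively of $\Lie B_y$ in $\ft$. So it is a closed subgroup. If it meets $C^\circ$, then by (I2) some $B$-translate of $y$ lies in $Y^C$. This implies $C\subset D_y$ and $S_C\subset S(y)$. Hence $D_y$ is a union of flats, and its components are flats.

In the multiplicative case these components are cosets of $S(y)$. The trigonalizable group $(B_y)_{\rm red}$ is a semidirect product of a unipotent group and $D_y$, see \cite[Chapter 16]{Mi}. This gives (I1). In the additive case $\Lie B_y\to D_y$ is a linear surjection onto a single flat $C$. A maximal torus of $B_y$ maps isomorphically onto $S(y)$, so $\Lie S(y)\subset C$. Together with $S_C\subset S(y)$, this gives $S(y)=S_C$, and (I1) follows.
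\end{proof}

\subsection{Fibers of the inertia stack}
By \eqref{inv}, the $W_c$-invariant part of the cohomology of the stalk $K_c$ is $H_c(I_c,\phi)$. Here $I_c$ is the fiber of $I(Y/G)$, respectively $I^+(Y/G)$, over $\varpi(c)$.

\begin{lem}\label{pure}
\vi In the multiplicative case, if $H_c(Y^g,\phi)$ is pure for all $g$, then $H_c(I_c,\phi)$ is pure.

\vii Let $Y=V$. In the multiplicative case take $c\in T(\k)$, and in the additive case take $c=0$. Then $H_c(I_c)$ lies in even degrees, and the only eigenvalue of $\fr$ in degree $2i$ is $q^i$.
\end{lem}

\begin{proof}
Up to conjugacy, an element over $\varpi(c)$ has the form $g=cu$ with $u$ unipotent in $H=Z_G(c)^\circ$. There are finitely many such classes \cite{Lu1}. So $I_c$ has a finite stratification by stacks $Y^g/Z_G(g)$, and it suffices to treat one stratum. We may replace $Z_G(g)$ by its reduced subgroup. Let $S$ be a maximal torus of it.

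The cohomology of a stratum is a subquotient of $H_c(Y^g,\phi)\otimes H_c(BZ_G(g)^\circ)$. The second factor is, up to a power of $\L$, dual to a subspace of $H^\bullet(BS)$. This proves (i).

For (ii), conjugate $g$ by $H$ so that $S\subset T$. Then $S$ is split, and $L=Z_H(S)$ is a split reductive group containing $u$. Every unipotent class of $L$ is $\fr$-stable. Indeed, its closure is the support of an isotypic component of the Springer sheaf \cite{Lu2}, and $\fr$ acts trivially on the Weyl group. By Lang's theorem we may assume $u\in L(\k)$, without changing $S$. Since $V^g$ is a vector space and $S$ is split, (ii) follows.

In the additive case $p$ is good for $G$, because $p\nmid m$. So $\g$ has finitely many nilpotent orbits, and those of a split Levi subalgebra are $\fr$-stable by the Bala--Carter classification \cite{Ja}. The same argument then applies.
\end{proof}

\subsection{Proof of Theorem \ref{ind-thm}}\label{ind-pf}
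We are in the additive case, and the smallest flat is $0$. Lemma \ref{two} and Proposition \ref{generic} give part (i), together with
\[
H_c(\mm_\lambda,\phi)^\sign=m_0^W\otimes\L^d.
\]

To prove (ii), we may replace $\k$ by any extension of sufficiently large degree $n$. Indeed, both sides are finite linear combinations of functions $n\mapsto\gamma^n$ with $\gamma\neq0$. For the left side, one sees this by stratifying the indecomposable locus of $Y/G$ so that the dimension of the stabilizer is constant on each stratum; the strata have finite dimensional cohomology. So we may choose, for each $w\in W$, a point $\lambda_w\in\ft^\diamond$ fixed by $w\fr$.

For a $W$-equivariant complex $K'$ on $\ft$, put
\[
\sigma(K')=\frac1{\#W}\sum_{w}\ \sum_{c\in\ft^{w\fr}}\psi(\lambda_w(c))\,\Tr(w\fr,K'_c).
\]
Suppose the class of $K'$ in the equivariant Grothendieck group has the form $\sum_CV_C\otimes\C_C$. The character sum over each nonzero flat vanishes, so $\sigma(K')=\Tr(\fr,V_0^W)$. In particular, $\sigma(K)=\Tr(\fr,m_0^W)$.

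For $y\in Y(\k)$, put $H=G_y^\circ$ and $\fa=\Lie H$. Let $K^y$ be the direct image to $\ft$ of the pull-back of $\cS$ to $\fa\times\ft$. The trace formula gives
\begin{equation}\label{sum-y}
\sigma(K)=\frac1{\#G(\k)}\sum_{y\in Y(\k)}\psi(\phi(y))\,\sigma(K^y).
\end{equation}
Stratify $G/B$ as in Step 1 of the proof of Theorem \ref{split}. This shows that the geometric perverse constituents of $K^y$ are constant sheaves on flats. Passing to perverse cohomology and to the graded pieces of the weight filtration, we can therefore write the class of $K^y$ as $\sum_CV_C\otimes\C_C$. Since $\varpi$ is finite, $V_0^W$ is the virtual multiplicity of the skyscraper at the origin in
\[
(\varpi_*K^y)^W=(\kappa|_\fa)_!\,\C_\fa .
\]

If $H$ is unipotent, then $\kappa(\fa)=0$ and $\sigma(K^y)=q^{\dim H}$. Otherwise, work over $\bar\k$ and choose a Borel subgroup $B_H\subset H$, with maximal torus $S\neq1$. The map $\wt\fa=H\times_{B_H}\Lie B_H\to\fa$ is a proper surjection of smooth varieties \cite[14.25]{Bo}. So $\C_\fa$ is a direct summand of the direct image of $\C_{\wt\fa}$. The map from $\wt\fa$ to $\ft\dsl W$ factors as
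\[
\wt\fa\to H/B_H\times\Lie S\to\Lie S\to\ft\dsl W.
\]
The first arrow is an affine space bundle and the last is finite. Hence $(\kappa|_\fa)_!\C_\fa$ has no perverse constituent supported at a point, and $\sigma(K^y)=0$.

Finally, an $\fr$-stable indecomposable orbit has $q^{-\dim H}\,\#G(\k)$ rational points. So \eqref{sum-y} is the identity in (ii).

For (iii), take $\phi=0$. The space $m_0$ is finite dimensional by Theorem \ref{split}(ii), and $m_0^W\subset H_c(I_0)$. By (ii) and Lemma \ref{pure}(ii), the count over $\F_{q^n}$ is $\sum_iq^{ni}\dim(m_0^{2i})^W$. This is an integer for all $n$, so no term with $i<0$ occurs.\qed

\subsection{Proof of Theorem \ref{orb-thm}}
We are now in the multiplicative case, and $p$ is arbitrary.

\begin{lem}\label{semidirect}
The actions of $W$ and $R$ on $\cH=\bigoplus_i\cH^i(K)$ satisfy $w\circ\chi\circ w^{-1}=w(\chi)$ for all $\chi\in X^*(T)$.
\end{lem}

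\begin{proof}
The functor $\varpi_*$ is exact and faithful on sheaves. One has $\varpi_*K=\kappa_!(\cA\otimes\nu_*\C)$, where $\nu:B/B\to G/G$. So it suffices to prove the identity in the group $\Hom(\nu_*\C,\nu_*\C[2])$ over $\bar\k$. It holds over the locus of regular semisimple elements with connected centralizer, where $\nu$ is a $W$-torsor. We show that restriction to this locus is injective.

The group in question is the Borel--Moore homology in degree $-2$ of $B/B\times_{G/G}B/B$. This stack is stratified by the smooth stacks $B_w/B_w$ of dimension zero, where $B_w=B\cap wBw^{-1}$. Over the regular locus, the strata are open and closed. By induction on the strata, it is enough to show that $H^2(B_w/B_w)$ injects into the cohomology of the regular part. The kernel is spanned by the classes of the preimages of prime divisors in $T$. These divisors are principal, so their classes vanish.
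\end{proof}

Fix a $W$-invariant positive definite form on $X^*(T)\otimes\mathbb Q$. For a flat $C$, let $\Xi_C$ be the orthogonal complement of the characters that are trivial on $S_C$. By Lemma \ref{two}, Theorem \ref{split} and (D3), the module $m_C^*$ is free of finite rank over $\Sym(\Xi_C\otimes\Q)$. Put
\[
\E_C=\{a\in m_C\mid\Xi_C\cdot a=0\}\otimes\L^{\dim C},\qquad\E=\Big(\bigoplus_C\E_C\Big)^W.
\]
Lemma \ref{semidirect} ensures that $W$ acts on $\bigoplus_C\E_C$. The space $\E$ is finite dimensional. The filtration by the annihilators of the powers of $\Xi_C$ gives isomorphisms
\[
\gr m_C\cong\E_C\otimes H_c(BS_C).
\]
They are compatible with $W$ and with $\fr$, both of which permute the flats.

If $w\fr$ preserves $C$, then Lang's theorem and the trace formula for $BS_C$ give
\[
\#C^{w\fr}=\#S_C^{w\fr}=\Tr\big(w\fr,H_c(BS_C)\big)^{-1}.
\]
Since $G$ is connected, the isomorphism classes in $(Y/G)(\k)$ are the $G(\k)$-orbits in $Y(\k)$. So \eqref{burnside} and Theorem \ref{split} yield
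\begin{align*}
\sum_{y\in Y(\k)/G(\k)}\psi(\phi(y))
&=\frac1{\#W}\sum_w\ \sum_{C=w\fr(C)}\#C^{w\fr}\cdot\Tr(w\fr,m_C)\\
&=\frac1{\#W}\sum_w\ \sum_{C=w\fr(C)}\Tr(w\fr,\E_C)\ =\ \Tr(\fr,\E).
\end{align*}
The same computation applies to $\fr^n$.

The space $\E$ is a direct sum, over the $W$-orbits of flats $C$, of the invariants in $\E_C$ of the stabilizer of $C$. For $c$ in a dense open subset of $C^\circ$, the group $W_c$ fixes $C$ pointwise. Hence the summand indexed by $C$ embeds into
\begin{equation}\label{embed}
(\cH_c)^{W_c}\otimes\L^{\dim C}=H_c(I_c,\phi)\otimes\L^{\dim C}.
\end{equation}
This embedding commutes with every power of $\fr$ that fixes $c$. Lemma \ref{pure}(i) now completes the proof of (i).

In the situation of (ii), take $\phi=0$. The congruence $q\equiv1\pmod{m'}$ implies that $\fr$ preserves every flat. For all large $n$ we can choose the point $c$ in \eqref{embed} to be rational over $\F_{q^n}$. By Lemma \ref{pure}(ii), $\E$ lies in even degrees, and the only eigenvalue of $\fr^n$ on $\E^{2i}$ is $q^{ni}$. Comparing two consecutive values of $n$, we see that the only eigenvalue of $\fr$ on $\E^{2i}$ is $q^i$. Thus the number of orbits over $\F_{q^n}$ is $P(q^n)$ for all $n\geq1$, where
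\[
P(t)=\sum_i\dim\E^{2i}\cdot t^i.
\]
These values are integers, so $P$ involves no negative powers of $t$.\qed

\end{document}
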